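\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Hitting cycles through prescribed vertices by counting]{Hitting cycles through prescribed vertices:\\ a counting proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowler, Ghorbani, Gut, Jacobs and Reich showed that the cycles of a directed graph which meet a set~$S$ can be hit by~$\nu$ vertices, where~$\nu$ is the largest number of vertices of~$S$ that disjoint cycles can cover.
We give a short counting proof which uses neither linear programming nor any theorem on flows or matchings.

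Their extension of this theorem to bidirected graphs turns out to be false, with a counterexample on six vertices.
We show that the best possible bound there is~$2\nu$.
We also give a direct proof of the bound~$\nu$ for undirected graphs, which had been deduced from the bidirected statement.
\end{abstract}

\maketitle

\section{Introduction}

What must a graph contain if its cycles cannot be hit by few vertices?
Erd\H{o}s and P\'osa~\cite{EP} showed that it must contain many disjoint cycles.
Reed, Robertson, Seymour and Thomas~\cite{RRST} proved the same for directed graphs.
Pontecorvi and Wollan~\cite{PW} obtained the Erd\H{o}s--P\'osa bound for the \emph{$S$-cycles} of an undirected graph, those cycles which meet a given vertex set~$S$.

Bowler, Ghorbani, Gut, Jacobs and Reich~\cite{BGGJR} found that a much cleaner bound appears if one counts the covered vertices of~$S$ rather than the cycles.
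Let~$G$ be an undirected, directed or bidirected graph, and let~$S \subseteq V(G)$.
A \emph{packing} is a possibly empty collection of vertex-disjoint cycles, which we identify with its edge set.
Its \emph{weight} is the number of vertices of~$S$ that it covers.
We write~$\nu(G,S)$ for the largest weight of a packing, and call the packings of this weight \emph{optimal}.
We write~$\tau(G,S)$ for the least size of a vertex set that hits all $S$-cycles.
The main theorem of~\cite{BGGJR} reads as follows.

\begin{theorem}[{\cite[Theorem~2.7]{BGGJR}}]\label{thm:directed}
For every directed graph~$D$ and every~$S \subseteq V(D)$, we have $\tau(D,S) \le \nu(D,S)$.
\end{theorem}

Our purpose is to give a simple proof of Theorem~\ref{thm:directed}.
If some vertex lies on all optimal packings, we delete it and apply induction.
If not, we superimpose~$k+1$ optimal packings and rearrange their edges into only~$k$ packings, which forces~$\nu(D,S) = 0$.
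The rearrangement needs only that an even cycle can be $2$-coloured.
The whole proof is in Section~\ref{sec:directed} and is independent of the rest of the paper.

In~\cite{BGGJR}, Theorem~\ref{thm:directed} is derived from the same inequality for bidirected graphs~\cite[Theorem~2.3]{BGGJR}.
We do not reprove that more general statement, because it is false:

\begin{proposition}\label{prop:counter}
For every~$k \ge 1$ there are a bidirected graph~$B_k$ and a set~$S_k \subseteq V(B_k)$ with $\nu(B_k,S_k) = k$ and $\tau(B_k,S_k) = 2k$.
\end{proposition}

\noindent These examples are the worst possible:

\begin{theorem}\label{thm:bidirected}
For every bidirected graph~$B$ and every~$S \subseteq V(B)$, we have $\tau(B,S) \le 2\nu(B,S)$.
If every cycle of~$B$ contains an even number of vertices of~$S$, then $\tau(B,S) \le \nu(B,S)$.
\end{theorem}

\noindent The second assertion suffices for the application to cycle-width in~\cite{BGGJR}.

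The undirected case was left as a question in~\cite{BGGJR}.
Bai and Yan~\cite{BY} recently gave a positive answer by reducing it to~\cite[Theorem~2.3]{BGGJR}.
In view of Proposition~\ref{prop:counter}, their result needs a new proof, and we supply one.

\begin{theorem}\label{thm:undirected}
For every undirected graph~$G$ and every~$S \subseteq V(G)$, we have $\tau(G,S) \le \nu(G,S)$.
\end{theorem}

\noindent The three vertex-versions thus stand as follows.

\begin{center}
\begin{tabular}{c|c|c|c}
 & \textbf{directed} & \textbf{undirected} & \textbf{bidirected} \\ \hline
\textbf{sharp bound} & $\tau \le \nu$ & $\tau \le \nu$ & $\tau \le 2\nu$ \\ \hline
\textbf{result quoted in our proof} & none & none & Edmonds~\cite{Edmonds}
\end{tabular}
\end{center}
\medskip

Let us compare our proof of Theorem~\ref{thm:directed} with earlier work.
A valid proof can be read off from~\cite{BGGJR} by splitting vertices and applying the directed edge-version~\cite[Theorem~2.2]{BGGJR}, which our counterexample does not affect.
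That route uses total unimodularity, the resulting integrality of a primal and a dual linear program, and strong duality.
Closest to our argument is work of Ben-Ameur and Maddaloni~\cite[Section~2]{BM}.
They show by averaging that the optimal solutions of a linear program over a truncated cone share a positive coordinate, provided that the optimum is positive, and they apply this to cycle packings with~$S = V(D)$.
Our count is a discrete form of their averaging.
An average is only a fractional packing, however, so their route also needs the integrality of a polytope.
We avoid all of these tools by choosing the number~$k$ to be a power of~$2$.

The individual devices in our proof are classical.
Lemma~\ref{lem:halving} is the easiest case of K\H{o}nig's edge-colouring theorem~\cite{Konig}.
Its proof by halving goes back to Petersen~\cite{Petersen}, and powers of~$2$ are exploited in this way in the algorithms of Gabow~\cite{Gabow} and Alon~\cite{Alon}.
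Deleting a vertex common to all optimal solutions is familiar from proofs of K\H{o}nig's matching theorem such as Rizzi's~\cite{Rizzi}, and is used for feedback vertex sets by Dreyer, Pinlou and Valicov~\cite{DPV}.
The idea of obtaining such a vertex from an edge-colouring appears in Lov\'asz's work on normal hypergraphs~\cite{Lovasz}.

\medskip

Section~\ref{sec:proofs} contains the proofs of the results above, and Section~\ref{sec:application} returns to cycle-width.
All graphs are finite and may have parallel edges.
Directed graphs may also have loops, and their cycles are directed cycles of any positive length.

\section{Proofs of the results}\label{sec:proofs}

\subsection{The vertex-version in directed graphs}\label{sec:directed}

\begin{lemma}\label{lem:halving}
Let~$k$ be a power of~$2$, and let~$H$ be a directed graph all of whose in- and out-degrees equal~$k$.
Then~$E(H)$ can be partitioned into~$k$ packings.
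\end{lemma}

\begin{proof}
If~$k = 1$, then~$E(H)$ is a packing.
Otherwise, at every vertex, split the outgoing edges into pairs and split the incoming edges into pairs.
The outgoing pairs and the incoming pairs form two perfect matchings on the set~$E(H)$.
Together they form disjoint even cycles, possibly of length~$2$, so we can colour~$E(H)$ red and blue such that every pair receives both colours.
In each colour, all in- and out-degrees equal~$k/2$, and we apply induction to both colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
We use induction on~$\nu := \nu(D,S)$.
If~$\nu = 0$, then there is no $S$-cycle, so let~$\nu > 0$.
It suffices to find a vertex~$v$ that lies on every optimal packing.
Indeed, then $\nu(D - v, S \setminus \{v\}) \le \nu - 1$, so by induction at most~$\nu - 1$ vertices hit all $S$-cycles that avoid~$v$, and we add~$v$ to them.

Suppose that there is no such vertex, and let~$k \ge |V(D)|$ be a power of~$2$.
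Then we can choose~$k+1$ optimal packings, not necessarily distinct, such that every vertex is missed by at least one of them.
Superimpose them on~$V(D)$, taking a separate copy of an edge for each packing that uses it.
Every vertex now has equal in- and out-degree, and this degree is at most~$k$.
Add dummy loops until all in- and out-degrees equal~$k$, partition the edges by Lemma~\ref{lem:halving}, and discard the dummy loops again.

We obtain~$k$ packings of~$D$ which together use each edge, and hence each vertex, exactly as often as the~$k+1$ optimal packings did.
Their total weight is therefore~$(k+1)\nu$.
But each of them has weight at most~$\nu$, so~$(k+1)\nu \le k\nu$, a contradiction.
\end{proof}

\subsection{The edge-version in directed graphs}

The edge-version~\cite[Theorem~2.2]{BGGJR} follows in the usual way.

\begin{corollary}
Let~$D$ be a directed graph and~$F \subseteq E(D)$.
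If every collection of edge-disjoint cycles uses at most~$k$ edges of~$F$, then some set of at most~$k$ edges hits all cycles that use an edge of~$F$.
\end{corollary}

\begin{proof}
Let~$L$ be the directed graph on~$E(D)$ with an edge from~$e$ to~$f$ whenever the head of~$e$ is the tail of~$f$.
A packing of~$L$ corresponds to edge-disjoint closed trails in~$D$, and these decompose into edge-disjoint cycles.
So Theorem~\ref{thm:directed} gives $\tau(L,F) \le \nu(L,F) \le k$.
The claim follows, since the edges of any cycle of~$D$ are the vertices of a cycle of~$L$.
\end{proof}

\subsection{A counterexample to the vertex-version in bidirected graphs}

We use the definitions of~\cite{BGGJR}.
A \emph{bidirected graph} is a loopless undirected graph in which every edge carries a sign~$+$ or~$-$ at each of its two ends.
Its \emph{cycles} are those cycles of the underlying graph whose two edges at each vertex have opposite signs there.

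\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Take a complete graph on a set~$K$ of~$2k+1$ vertices, and give each of its edges the sign~$-$ at both ends.
For every two vertices~$u,v \in K$, add a new vertex~$s_{uv}$ and join it to~$u$ and~$v$.
Give these two edges the sign~$+$ at~$u$ and at~$v$, and opposite signs at~$s_{uv}$.
Call the result~$B_k$, and let~$S_k$ be the set of new vertices.
Each triangle~$u\,s_{uv}\,v$ is an $S_k$-cycle of~$B_k$.

A packing that covers~$s_{uv}$ uses both edges at~$s_{uv}$.
As it uses at most one edge of sign~$+$ at each vertex of~$K$, the pairs~$\{u,v\}$ for which it covers~$s_{uv}$ are disjoint.
Hence its weight is at most~$k$, and~$k$ disjoint triangles show that~$\nu(B_k,S_k) = k$.

Now let~$X$ hit all $S_k$-cycles, and replace each~$s_{uv} \in X$ by one of~$u$ and~$v$.
The resulting subset of~$K$ meets every pair~$\{u,v\} \subseteq K$, so~$|X| \ge 2k$.
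Conversely, any~$2k$ vertices of~$K$ hit all $S_k$-cycles.
Thus~$\tau(B_k,S_k) = 2k$.
\end{proof}

The six-vertex graph~$B_1$ also locates the error in the proof of~\cite[Theorem~2.3]{BGGJR}.
Taking each of its three cycles with coefficient~$\frac12$ gives a feasible point of value~$\frac32$ for the primal program in that proof, while integral points have value at most~$1$.
So the polyhedron used there is not integral.
The step that fails is the claim that appending the rows of an identity matrix preserves \emph{$1$-regularity}, the property that all non-singular submatrices have integral inverses.
This need not hold for matrices with non-integral entries: the matrix~$(1 \;\; \frac12)$ is $1$-regular, but ceases to be so when the row~$(0 \;\; 1)$ is appended.

\subsection{The sharp bound in bidirected graphs}

In~$B_1$, no vertex lies on all optimal packings.
We show that two vertices always suffice to meet them all.
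For this we use Edmonds' description of the perfect matching polytope.
We write~$\delta(U)$ for the set of edges with exactly one end in~$U$, and~$\chi^N$ for the characteristic vector of an edge set~$N$.

\begin{theorem}[{\cite{Edmonds}, see also~\cite[Chapter~25]{Schrijver}}]\label{thm:edmonds}
Let~$G$ be an undirected graph.
A vector~$x \in \mathbb{R}^{E(G)}$ is a convex combination of characteristic vectors of perfect matchings if and only if~$x \ge 0$, $x(\delta(\{v\})) = 1$ for every vertex~$v$, and~$x(\delta(U)) \ge 1$ for every vertex set~$U$ of odd size.
\end{theorem}

\begin{lemma}\label{lem:two}
Let~$B$ be a bidirected graph and~$S \subseteq V(B)$ with~$\nu := \nu(B,S) > 0$.
Then some set of at most two vertices meets every optimal packing.
\end{lemma}

\begin{proof}
Form an undirected graph~$G$ by splitting each vertex~$v$ into~$v^+$ and~$v^-$, which inherit the edges with the respective sign at~$v$, and adding an edge~$m_v = v^+v^-$.
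The edges~$m_v$ form a perfect matching~$M$.
The map~$N \mapsto N \setminus M$ is a bijection from the perfect matchings of~$G$ to the packings of~$B$, and~$N \setminus M$ misses~$v$ if and only if~$m_v \in N$.
So this packing has weight~$w(\chi^N)$, where~$w$ is the affine function
\[
w(x) := \sum_{s \in S} \bigl(1 - x(m_s)\bigr).
\]
Call~$N$ \emph{optimal} if its packing is.

Suppose that the lemma fails.
Then any one or two edges of~$M$ lie in a common optimal matching.
Let~$x$ be the average of~$\chi^N$ over all optimal~$N$, and put $y := x + \varepsilon(x - \chi^M)$.
We claim that~$y$ satisfies the conditions of Theorem~\ref{thm:edmonds} for small~$\varepsilon > 0$.
This is clear for the equations, and for those inequalities which are strict at~$x$.
If~$x(e) = 0$, then~$e$ lies in no optimal matching, so~$e \notin M$ and~$y(e) = 0$.
Now let~$|U|$ be odd and~$x(\delta(U)) = 1$.
Every perfect matching has an edge in~$\delta(U)$, so every optimal one has exactly one.
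Hence~$M$ cannot have two edges in~$\delta(U)$.
It thus has exactly one, and~$y(\delta(U)) = 1$.

Theorem~\ref{thm:edmonds} now implies~$w(y) \le \nu$.
But~$w(x) = \nu$ and~$w(\chi^M) = 0$, so $w(y) = (1+\varepsilon)\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bidirected}]
As long as an $S$-cycle remains, delete a set of at most two vertices given by Lemma~\ref{lem:two}.
Each step lowers the largest weight of a packing, so there are at most~$\nu(B,S)$ steps.
If every cycle contains an even number of vertices of~$S$, then all weights are even, and there are at most~$\nu(B,S)/2$ steps.
\end{proof}

\subsection{The vertex-version in undirected graphs}

Here we rearrange edges along an alternating trail, as is standard in factor theory since~\cite{Petersen}.
The last paragraph of the proof adapts the cycle space argument of~\cite[Theorem~2.1]{BGGJR}.

\begin{proof}[Proof of Theorem~\ref{thm:undirected}]
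Let~$\nu := \nu(G,S)$.
By the same induction as for Theorem~\ref{thm:directed}, we may assume that every vertex is missed by some optimal packing.
Call~$H \subseteq E(G)$ \emph{even} if all its degrees~$d_H(u)$ are even, and define its \emph{weight} and \emph{excess} by
\[
w(H) := \frac12 \sum_{s \in S} d_H(s) \qquad\text{and}\qquad \ex(H) := \sum_{u \in V(G)} \max\{d_H(u) - 2,\, 0\}.
\]
The packings are the even sets of excess~$0$, and for them the two notions of weight agree.

We claim that every even set has weight at most~$\nu$.
If not, let~$H$ be a counterexample of least excess.
It is not a packing, so~$d_H(v) \ge 4$ for some vertex~$v$.
Let~$P$ be an optimal packing that misses~$v$.
Colour~$H \setminus P$ red and~$P \setminus H$ blue.
At every vertex~$u \ne v$ the number of coloured edges is even; split them into pairs, with as many red--blue pairs as possible.
Leave~$v$ along a red edge, and at each vertex continue along the partner of the edge just used, until first returning to~$v$.
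This traces a closed trail, with edge set~$T$ say.
The sets~$H' := H \mathbin{\triangle} T$ and~$P' := P \mathbin{\triangle} T$ are even, and $d_{H'} + d_{P'} = d_H + d_P$.

At~$v$, the degrees~$d_H(v)$ and~$0$ become~$d_H(v) - 2$ and~$2$, so the contribution of~$v$ to the total excess drops by~$2$.
At a vertex~$u \ne v$, red--blue pairs do not change the degrees.
The other~$|d_H(u) - d_P(u)|/2$ pairs all belong to the set with the larger degree at~$u$, and each of them that~$T$ uses passes to the other set.
So both new degrees lie between~$d_H(u)$ and~$d_P(u)$.
Since their sum is unchanged and~$t \mapsto \max\{t-2,0\}$ is convex, the contribution of~$u$ does not grow.
Hence
\[
\ex(H') + \ex(P') < \ex(H) + \ex(P) = \ex(H).
\]
By the choice of~$H$, both~$H'$ and~$P'$ have weight at most~$\nu$.
This contradicts $w(H') + w(P') = w(H) + w(P) > 2\nu$ and proves the claim.

Finally, let~$X$ be a minimal subset of~$S$ that hits all $S$-cycles.
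For each~$x \in X$, minimality gives a cycle~$C_x$ with~$V(C_x) \cap X = \{x\}$.
The symmetric difference of the sets~$E(C_x)$ is even and has degree~$2$ at every vertex of~$X$.
Its weight is therefore at least~$|X|$, and the claim yields~$|X| \le \nu$.
\end{proof}

\section{An Application: Cuts and Cycle-Width}\label{sec:application}

In~\cite[Section~3]{BGGJR}, the vertex-versions serve to bound directed and bidirected tree-width linearly in cycle-width.
They enter that argument only through the following statement about cuts.
As it remains true without a factor of~$2$, those bounds are unaffected by Proposition~\ref{prop:counter}.

\begin{corollary}
Let~$F$ be the set of all edges between the two sides of a vertex partition of a directed or bidirected graph.
If every packing contains at most~$k$ edges of~$F$, then some set of at most~$k$ vertices hits all cycles that use an edge of~$F$.
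\end{corollary}

\begin{proof}
Subdivide each edge of~$F$ once, and let~$S$ be the set of new vertices.
In the bidirected case, keep the signs at the old ends and use opposite signs at each new vertex.
Cycles before and after the subdivision correspond to each other, and every packing has weight at most~$k$.
A cycle crosses between the two sides an even number of times, so it contains an even number of vertices of~$S$.
By Theorem~\ref{thm:directed} or the second part of Theorem~\ref{thm:bidirected}, some set of at most~$k$ vertices hits all $S$-cycles.
Replace each new vertex in this set by one of its two neighbours.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, \emph{A simple algorithm for edge-coloring bipartite multigraphs}, Inform. Process. Lett. \textbf{85} (2003), 301--302.

\bibitem{BY}
H.~Bai and J.~Yan, \emph{Packing and covering cycles through prescribed vertices}, arXiv:2608.26772 (2026).

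\bibitem{BM}
W.~Ben-Ameur and A.~Maddaloni, \emph{Common optimal supports and bottleneck hierarchies in truncated cones}, arXiv:2609.37589 (2026).

\bibitem{BGGJR}
N.~Bowler, E.~Ghorbani, F.~Gut, R.\,W.~Jacobs and F.~Reich, \emph{Hitting cycles through prescribed vertices or edges}, SIAM J. Discrete Math. \textbf{40} (2026), 988--999. Our comments on the proofs refer to arXiv:2412.06557.

\bibitem{DPV}
S.~Dreyer, A.~Pinlou and P.~Valicov, \emph{Feedback vertex sets of planar digraphs with fixed digirth}, arXiv:2605.12279 (2026).

\bibitem{Edmonds}
J.~Edmonds, \emph{Maximum matching and a polyhedron with $0,1$-vertices}, J. Res. Nat. Bur. Standards Sect.~B \textbf{69B} (1965), 125--130.

\bibitem{EP}
P.~Erd\H{o}s and L.~P\'osa, \emph{On independent circuits contained in a graph}, Canad. J. Math. \textbf{17} (1965), 347--352.

\bibitem{Gabow}
H.\,N.~Gabow, \emph{Using Euler partitions to edge color bipartite multigraphs}, Internat. J. Comput. Inform. Sci. \textbf{5} (1976), 345--355.

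\bibitem{Konig}
D.~K\H{o}nig, \emph{\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre}, Math. Ann. \textbf{77} (1916), 453--465.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{Normal hypergraphs and the perfect graph conjecture}, Discrete Math. \textbf{2} (1972), 253--267.

\bibitem{Petersen}
J.~Petersen, \emph{Die Theorie der regul\"aren graphs}, Acta Math. \textbf{15} (1891), 193--220.

\bibitem{PW}
M.~Pontecorvi and P.~Wollan, \emph{Disjoint cycles intersecting a set of vertices}, J. Combin. Theory Ser.~B \textbf{102} (2012), 1134--1141.

\bibitem{RRST}
B.~Reed, N.~Robertson, P.~Seymour and R.~Thomas, \emph{Packing directed circuits}, Combinatorica \textbf{16} (1996), 535--554.

\bibitem{Rizzi}
R.~Rizzi, \emph{A short proof of K\H{o}nig's matching theorem}, J. Graph Theory \textbf{33} (2000), 138--139.

\bibitem{Schrijver}
A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

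\end{thebibliography}

\end{document}
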